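\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\cU}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[An elementary count of binary forms]
{An elementary count of $S$-integral points on $\mathrm{SL}_2$-orbit closures of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
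We give an elementary proof of the asymptotic formula of Tanimoto and Tanis for
$S$-integral points of bounded height on the $\SL_2$-orbit closure of a binary
form, and we compute the leading constant. Matrices are counted according to
their lower left entry. The ingredients are the classical elementary estimate
for Kloosterman sums, a count of lattice points in a simplex, and a packing bound.
\end{abstract}

\maketitle

\section*{Introduction}

Integral points on a homogeneous space are usually counted in two stages. One
first compares the number of points in a height ball with its volume, using
automorphic forms \cite{DRS93}, mixing \cite{EM93, BO12}, ergodic theorems
\cite{GN12}, or unipotent flows (see \cite{Zh24}). One then finds the growth of
the volume, in general from a resolution of singularities \cite{CT10}. For
recent work on the parallel problem for rational points, see \cite{TTT26}.

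The purpose of this paper is to show that $S$-integral points on orbits of
binary forms can be counted directly, without either stage.

Here is the setting. Let $W_n$ be the space of forms
$a_0x^n+a_1x^{n-1}y+\cdots+a_ny^n$ of degree $n\geq 3$. A matrix
$g=\smat abcd$ acts by the substitution $(F\circ g)(x,y)=F(ax+by,cx+dy)$.
Fix $f\in W_n(\bQ)$ with $n$ distinct roots in $\bP^1(\overline\bQ)$. Write
$U_f\subset\bP(W_n)$ for the $\SL_2$-orbit of $[f]$, $X_f$ for its Zariski
closure, and $D_f=X_f\setminus U_f$. Taking closures in
$\mathrm{Proj}\,\bZ[a_0,\dots,a_n]$ gives models $\mathcal X_f$ and
$\mathcal D_f$, and we put $\cU_f=\mathcal X_f\setminus\mathcal D_f$. Let $S$
consist of the place $\infty$ and $r\geq 0$ primes, and let $\bZ_S$ be the ring
of $S$-integers. The object of study is
\[
N(\cU_f,T)=\#\{P\in\cU_f(\bZ_S)\mid \sH(P)\leq T\},
\]
with the height $\sH$ recalled in Section~\ref{sec:heights}. Duke, Rudnick, and
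Sarnak \cite[Theorem 1.9]{DRS93} treated $S=\{\infty\}$. For arbitrary $S$,
Tanimoto and Tanis proved:

\begin{theo}[{\cite[Theorem 0.2]{TT14}}]
\label{theo:TT}
If $n\geq 5$ and $[f]$ has trivial stabilizer in $\PGL_2$, then
$N(\cU_f,T)\sim C\,T^{2/n}(\log T)^{\#S-1}$ for some constant $C\geq 0$.
\end{theo}

We reprove this in a more precise form. Let $\Delta$ be the discriminant, and set
\[
\omega_v(f)=|\Delta(f)|_v^{\frac1{n(n-1)}}\int_{\bQ_v}|f(\xi,1)|_v^{-2/n}\dd\xi,
\qquad
\Theta=\frac{6}{\pi\,r!\,n^r\prod_p\log p}.
\]
Here $\mathrm d\xi$ is Lebesgue measure on $\bR$ and gives $\bZ_p$ volume one.
Sums and products indexed by $p$ run over the primes in $S$.

\begin{theo}
\label{theo:main}
Suppose that $[f]$ has trivial stabilizer in $\PGL_2$. Then the number $k_f$ of
$\SL_2(\bZ_S)$-orbits in $\cU_f(\bZ_S)$ is finite, and
\[
\lim_{T\to\infty}\frac{N(\cU_f,T)}{T^{2/n}(\log T)^{\#S-1}}
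=\frac{k_f\,\Theta}{2}\prod_{v\in S}\omega_v(f).
\]
The limit is positive unless $\cU_f(\bZ_S)$ is empty.
\end{theo}

The proof starts from the identity, valid in $\SL_2$ when $c$ is invertible,
\begin{equation}
\label{eq:chart}
\begin{pmatrix}a&b\\c&d\end{pmatrix}=c\,M\Big(\frac ac,\frac dc,\frac1{c^2}\Big),
\qquad\text{where}\quad
M(\xi,\eta,\zeta)=\begin{pmatrix}\xi&\xi\eta-\zeta\\1&\eta\end{pmatrix}.
\end{equation}
A nonzero $c\in\bZ_S$ is an $S$-unit times a positive integer $q$ prime to $S$.
The pairs $(a/c,d/c)$ with $ad\equiv1\bmod c$ become equidistributed as $q$
grows, whatever the unit is. About $(\log q)^r$ units contribute, up to a
constant factor, and for almost all of them $1/c^2$ is small at every place of
$S$. For these the height is governed by
\begin{equation}
\label{eq:rankone}
f\circ M(\xi,\eta,0)=f(\xi,1)\,(x+\eta y)^n.
\end{equation}
Thus the sum over $q$ produces $T^{2/n}$, and the units produce $(\log T)^r$.
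Near the roots of $f$ the approximation fails, but there an upper bound is enough.

The proof in \cite{TT14} uses the finiteness theorem of Borel and
Harish-Chandra, the Howe--Moore theorem, a log resolution built from moduli of
stable maps \cite{HT03}, the meromorphic continuation and Tauberian theorems of
\cite{CT10}, and Baker's theorem on linear forms in logarithms. Its first stage
can be shortened by quoting Gorodnik and Nevo \cite[Section 4]{GN12}, but their
result rests on the spectral theory of the arithmetic quotient, and the volume
still has to be computed. None of these results is used here. We assume only
textbook facts about Haar measure, characters of $S$-adic groups, and convergence
of measures. On the other hand, the argument is specific to $\SL_2$, and we do
not recover the statement on general semisimple groups in \cite[Section 5]{TT14}.

Several of the ideas are old. For $\SL_2(\bZ)$ the equidistribution of
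$(a/c,d/c)$ is classical; see Good \cite{Go83}, and \cite[Section 1.1]{PR24} for
an account. The closest earlier method that we know is that of Boca \cite{Bo07},
who used Kloosterman sums to count points of congruence subgroups of
$\SL_2(\bZ)$ in angular sectors. The passage from angular equidistribution to
binary forms goes back to \cite{DRS93}. Limits of rescaled lattices in spaces of
real matrices were studied by Maucourant \cite{Mau07}, and the integrals in
$\omega_v$ come from Mahler's work on Thue inequalities \cite{Mah33}. What we add
is the treatment of the $S$-units through \eqref{eq:chart}, and the way the roots
of $f$ are handled at all places at once in Section~\ref{sec:balls}.

The paper is arranged as follows. Section~\ref{sec:heights} fixes the height and
reduces the problem to one orbit. Section~\ref{sec:kloosterman} counts matrices
with a continuous weight. Section~\ref{sec:balls} removes the weight and proves
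Theorem~\ref{theo:main}. Section~\ref{sec:general} extends the result to every
$n\geq3$ and every stabilizer.

\section{Height functions}
\label{sec:heights}

Let $\bA_S=\prod_{v\in S}\bQ_v$ and $\Gamma=\SL_2(\bZ_S)$. The ring $\bZ_S$ is
discrete in $\bA_S$, with the fundamental domain $[0,1)\times\prod_p\bZ_p$ of
volume one. In particular $\Gamma$ is discrete in $\SL_2(\bA_S)$. For
$F=\sum a_ix^{n-i}y^i$ put
\[
\|F\|_p=\max_i|a_i|_p,\qquad
\|F\|_\infty=\Big(\sum_i\binom ni^{-1}a_i^2\Big)^{1/2}.
\]
For a matrix $g$, let $\|g\|_v$ be the largest absolute value of an entry.
Without a subscript, $|\cdot|$ and $\|\cdot\|$ denote the products over $v\in S$
of the local quantities. So for nonzero $c\in\bZ_S$, the number $q=|c|$ is a
positive integer prime to $S$, the quotient $c/q$ is a unit, and
$\bZ_S/c\bZ_S=\bZ/q\bZ$. The height used in \cite{TT14} is
\begin{equation}
\label{eq:height}
\sH([F])=\|F\|\cdot|\Delta(F)|^{-\frac1{2n-2}}.
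\end{equation}

The integral in $\omega_v(f)$ converges. Indeed, the roots of $f(\xi,1)$ are
simple and $2/n<1$, while $\deg f(\xi,1)\geq n-1$ and $2(n-1)/n>1$. Replacing
$f$ by $\lambda f\circ g$ multiplies $\Delta(f)$ by
$\lambda^{2n-2}(\det g)^{n(n-1)}$. By the substitution
$\xi\mapsto(a\xi+b)/(c\xi+d)$, it multiplies the integral by
$|\lambda|_v^{-2/n}|\det g|_v^{-1}$. Hence
\begin{equation}
\label{eq:invariance}
\omega_v(\lambda f\circ g)=\omega_v(f)
\qquad(\lambda\in\bQ^\times,\ g\in\GL_2(\bQ)).
\end{equation}

A point of $U_f(\bQ)$ lies in $\cU_f(\bZ_S)$ exactly when its reduction modulo
every prime outside $S$ avoids $\mathcal D_f$. The group $\Gamma$ acts on
projective space over $\bZ_S$ and preserves $X_f$ and $D_f$, so it preserves
$\cU_f(\bZ_S)$.

\begin{lemm}
\label{lemm:orbits}
Each $\GL_2(\bQ)$-orbit in $U_f(\bQ)$ meets $\cU_f(\bZ_S)$ in finitely many
$\Gamma$-orbits.
\end{lemm}

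\begin{proof}
First, $D_f$ contains $[L_1^{n-1}L_2]$ for all nonzero linear forms $L_1,L_2$.
To see this, move a root of $f$ over $\overline\bQ$ to get a form $f_1$ with
$a_0=0$ and $a_1\neq0$. Then $[f_1(x,ty)]$ tends to $[x^{n-1}y]$ as $t\to0$. The
orbit closure of $[x^{n-1}y]$ consists of all the $[L_1^{n-1}L_2]$. These points
therefore lie in $X_f$, and they are not in $U_f$ because they have a repeated root.

Represent the given orbit by a form $F$ with integer coefficients. Suppose that
$[F\circ g]\in\cU_f(\bZ_S)$. We scale $g$ to have coprime integer entries and put
$m=\det g$. The Smith normal form gives $g=\sigma\smat100m\tau$ with
$\sigma,\tau\in\SL_2(\bZ)$. Write $F\circ\sigma=\sum b_ix^{n-i}y^i$. Then
\begin{equation}
\label{eq:smith}
F\circ g\tau^{-1}\equiv x^{n-1}(b_0x+mb_1y)\pmod{m^2},
\end{equation}
and the left side represents a point of $\cU_f(\bZ_S)$. The polynomial
$\Delta\in\bZ[a_0,\dots,a_n]$ vanishes identically when $a_0=a_1=0$, so
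$\gcd(b_0,b_1)$ divides $\Delta(F\circ\sigma)=\Delta(F)$. Hence
$\gcd(b_0,mb_1)$ divides $m\Delta(F)$.

Let $\ell$ be a prime with $\mathrm{ord}_\ell\,m>\mathrm{ord}_\ell\,\Delta(F)$.
Dividing \eqref{eq:smith} by $\gcd(b_0,mb_1)$ shows that its two sides have the
same reduction in $\bP(W_n)(\bF_\ell)$. The right side represents a point of
$D_f(\bQ)$, so this reduction lies in $\mathcal D_f$. Thus $\ell\in S$.

It follows that $m$ divides $\Delta(F)$ in $\bZ_S$, so that
$\Delta(F)\bZ_S^2\subset g\bZ_S^2\subset\bZ_S^2$. This leaves finitely many
modules $g\bZ_S^2$, that is, finitely many cosets $g\,\GL_2(\bZ_S)$. Finally,
$\bZ_S^\times\Gamma$ has finite index $[\bZ_S^\times:(\bZ_S^\times)^2]$ in
$\GL_2(\bZ_S)$.
\end{proof}

\section{The method of Kloosterman sums}
\label{sec:kloosterman}

By \eqref{eq:chart}, a sum over $\Gamma$ splits into a sum over $(a,d)$, a sum
over units, and a sum over $q$. We take them in this order. Let $\varphi$ be
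Euler's function, let $e(t)=\exp(2\pi it)$, and write $\bar a$ for the inverse of
$a$ modulo $q$. Put
\[
K(k,l;q)=\frac1{\varphi(q)}\sum_{a\in(\bZ/q\bZ)^\times}e\Big(\frac{ka+l\bar a}q\Big).
\]
We need no rate of decay. The next lemma and its proof are due in essence to
Kloosterman \cite{Kl26} and Sali\'e \cite{Sa32}.

\begin{lemm}
\label{lemm:kloosterman}
$K(k,l;q)\to0$ as $q/\gcd(k,l,q)\to\infty$.
\end{lemm}

\begin{proof}
Dividing $k,l,q$ by their gcd does not change $K$, so assume that the gcd is $1$.
By the Chinese remainder theorem, $K$ is a product of averages of the same kind,
one for each prime power exactly dividing $q$. Each has modulus at most $1$, and
the largest of the prime powers tends to infinity with $q$. So we may assume that
$q=\ell^s$ with $\ell$ prime, and by symmetry that $\ell\nmid l$.

Let $s=1$. By orthogonality, the sum of $|K(k',l';\ell)|^4$ over
$(k',l')\in\bF_\ell^2$ is $\ell^2(\ell-1)^{-4}$ times the number of solutions in
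$\bF_\ell^\times$ of
\[
a_1+a_2=a_3+a_4,\qquad \bar a_1+\bar a_2=\bar a_3+\bar a_4.
\]
In a solution either $a_1+a_2=a_3+a_4=0$, or $a_1a_2=a_3a_4$ and so
$\{a_1,a_2\}=\{a_3,a_4\}$. There are thus at most $3(\ell-1)^2$ solutions, and
the sum is at most $12$. The $\ell-1$ distinct pairs $(kt,l\bar t)$ all give the
same value of $K$. Hence $|K|^4\leq12/(\ell-1)$.

Let $s\geq2$ and $j=\lfloor s/2\rfloor$. The substitution
$a\mapsto a(1+\ell^{s-j}z)$ sends $\bar a$ to $\bar a(1-\ell^{s-j}z)$, so it
multiplies the term indexed by $a$ by $e(z(ka-l\bar a)/\ell^j)$. Averaging over
$z$ modulo $\ell^j$ leaves only the terms with $ka^2\equiv l\bmod\ell^j$. This
congruence has at most four solutions modulo $\ell^j$. Hence
$|K|\leq4/\varphi(\ell^j)\leq8q^{-1/3}$.
\end{proof}

\begin{lemm}
\label{lemm:inverses}
Let $\alpha\in C_c(\bA_S^2)$. As $q\to\infty$, uniformly for $c\in\bZ_S$ with $|c|=q$,
\[
\frac1{\varphi(q)}\sum_{\substack{a,d\in\bZ_S\\ ad\equiv1\bmod c}}
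\alpha\Big(\frac ac,\frac dc\Big)\longrightarrow\int_{\bA_S^2}\alpha.
\]
\end{lemm}

\begin{proof}
The points $(a/c,d/c)$ form $\varphi(q)$ cosets of $\bZ_S^2$. After periodizing
$\alpha$, we must show that these cosets become equidistributed in the compact
group $(\bA_S/\bZ_S)^2$ along any sequence with $|c|\to\infty$. We use Weyl's
criterion.

Let $\psi(\xi)=e(\xi_\infty-\sum_p\{\xi_p\}_p)$ be the standard character of
$\bA_S$, where $\{\cdot\}_p$ is the $p$-adic fractional part. Under the pairing
$\psi(\xi\xi')$, the group $\bA_S$ is self-dual and $\bZ_S$ is its own
annihilator. So a nontrivial character of $(\bA_S/\bZ_S)^2$ has the form
$\psi(k\xi+l\eta)$ with $k,l\in\bZ_S$ and, say, $k\neq0$. The maps
$a\mapsto\psi(ka/c)$ and $d\mapsto\psi(ld/c)$ are characters of
$\bZ_S/c\bZ_S=\bZ/q\bZ$. Write them as $e(k'a/q)$ and $e(l'd/q)$. The average of
$\psi(k\xi+l\eta)$ over our cosets is then $K(k',l';q)$.

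The $j$-th power of the first character is trivial only if $jk/c\in\bZ_S$. Its
order $q/\gcd(k',q)$ is therefore at least $q/|k|$, and
Lemma~\ref{lemm:kloosterman} applies.
\end{proof}

The power of the logarithm comes from the following lemma. Put
$\kappa_0=2/(r!\prod_p\log p)$.

\begin{lemm}
\label{lemm:units}
Let $\beta\in C_c(\bA_S)$. As $q\to\infty$ through integers prime to $S$,
\[
\frac1{(\log q)^r}\sum_{c\in\bZ_S,\ |c|=q}\beta(c^{-2})\longrightarrow\kappa_0\,\beta(0).
\]
\end{lemm}

\begin{proof}
Write $c=\pm q\prod_pp^{-j_p}$ with $j_p\in\bZ$, and fix $R>0$. The condition that
$|c|_v\geq R$ for all $v\in S$ reads
\[
j_p\log p\geq\log R\quad\text{for all }p,\qquad
\sum_pj_p\log p\leq\log q-\log R.
\]
Counting lattice points in this simplex, we find that the number of such $c$ is
finite and asymptotic to $\kappa_0(\log q)^r$, \emph{whatever the value of $R$}.
For small $R$, these $c$ include all the nonzero terms of the sum. For large $R$,
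they all have $\beta(c^{-2})$ as close to $\beta(0)$ as we wish. The two sets
differ by $o((\log q)^r)$ elements, and $\beta$ is bounded.
\end{proof}

Let $\mathcal M=\prod_{v\in S}(\mathrm{Mat}_2(\bQ_v)\setminus\{0\})$, and let
$\mathcal P=\mathcal M/\bA_S^\times=\prod_{v\in S}\bP^3(\bQ_v)$, a compact space.
A function $\Phi$ on $\mathcal M$ has \emph{degree} $s$ if
$\Phi(\lambda g)=|\lambda|^s\Phi(g)$ for $\lambda\in\bA_S^\times$. We regard
functions on $\mathcal P$ as functions of degree $0$. For $\Phi\geq0$ of degree
$-2$, put
\[
I(\Phi)=\int_{\bA_S^2}\Phi(M(\xi,\eta,0))\dd\xi\dd\eta,
\qquad\text{and let}\quad
\kappa=\kappa_0\cdot\frac3{\pi^2}\prod_p\frac p{p+1}.
\]

\begin{theo}
\label{theo:weighted}
Let $h\geq0$ be a continuous function of degree $1$ on $\mathcal M$. Let
$w\geq0$ be a continuous function on $\mathcal P$ whose support lies in the open
set $\{h>0\}$. Then
\[
\lim_{B\to\infty}\frac1{B^2(\log B)^r}\sum_{\gamma\in\Gamma,\ h(\gamma)\leq B}w(\gamma)
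=\kappa\,I(wh^{-2}),
\]
where $wh^{-2}$ is taken to be zero outside the support of $w$.
\end{theo}

\begin{proof}
\emph{Step 1.} Consider the measures on $[0,\infty)\times\bA_S^3$, with
coordinates $(t,\xi,\eta,\zeta)$,
\[
\nu_B=\frac1{B^2(\log B)^r}\sum_{\gamma\in\Gamma,\ c\neq0}
\delta_{(|c|/B,\ a/c,\ d/c,\ c^{-2})},
\qquad
\nu=2\kappa\,t\dd t\dd\xi\dd\eta\dd\delta_0(\zeta).
\]
We claim that $\nu_B\to\nu$ against continuous functions of compact support.
Such a function is a uniform limit, with supports in a fixed compact set, of
linear combinations of products
$\mathbf 1_{[0,\tau]}(t)\alpha(\xi,\eta)\beta(\zeta)$ with $\tau>0$ and
$\alpha,\beta\geq0$ in $C_c$. So it suffices to test on these products.

The elements of $\Gamma$ with a given $c\neq0$ correspond to the pairs $(a,d)$
with $ad\equiv1\bmod c$. By Lemmas~\ref{lemm:inverses} and~\ref{lemm:units}, the
sum of $\alpha\beta$ over the elements with $|c|=q$ is finite and equals
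\[
\varphi(q)(\log q)^r\Big(\kappa_0\,\beta(0)\int\alpha+o(1)\Big)\qquad(q\to\infty).
\]
We sum this over $q\leq\tau B$ prime to $S$. The identity
$\varphi(q)=\sum_{jk=q}\mu(j)k$ gives
\[
\sum_{q\leq Q,\ q\text{ prime to }S}\varphi(q)
\sim\frac{Q^2}2\prod_p\Big(1-\frac1p\Big)\sum_{j\text{ prime to }S}\frac{\mu(j)}{j^2}
=\frac{3Q^2}{\pi^2}\prod_p\frac p{p+1}.
\]
By partial summation, the integral of our product against $\nu_B$ tends to
$\kappa\tau^2\beta(0)\int\alpha$, which is its integral against $\nu$.

\emph{Step 2.} The map $M$ identifies $\bA_S^3$ with the open set
$\mathcal P_0\subset\mathcal P$ where $c_v\neq0$ for all $v$. Suppose that $w$ is
supported in $\mathcal P_0$. By \eqref{eq:chart}, the normalized sum in the
theorem is $\int\Psi\dd\nu_B$, where
\[
\Psi(t,z)=w(M(z))\,\mathbf 1_{\{t\,h(M(z))\leq1\}}\qquad(z\in\bA_S^3).
\]
The function $w\circ M$ has compact support, on which $h\circ M$ has a positive
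lower bound. So $\Psi$ is bounded with compact support. It is continuous off the
set $\{t\,h(M(z))=1\}$, which is $\nu$-null by Fubini's theorem. Hence
$\int\Psi\dd\nu_B\to\int\Psi\dd\nu$. Integrating in $t$ gives
$\int\Psi\dd\nu=\kappa I(wh^{-2})$.

\emph{Step 3.} For $k\in\bZ$ let $u_k=\smat10k1\in\Gamma$. The lower left entry of
$u_kgu_l$ is $ka+klb+c+ld$. For $g\in\mathcal M$ this is a nonzero polynomial in
$(k,l)$ at each place, so some $(k,l)\in\bZ^2$ makes it nonzero at all places of
$S$. Thus the sets $u_k\mathcal P_0u_l$ cover $\mathcal P$. By a finite partition
of unity, we may assume that $w$ is supported in one of them.

Now replace $w(g)$ and $h(g)$ by $w(u_kgu_l)$ and $h(u_kgu_l)$. This does not
change the sum over $\Gamma$. It does not change $I(wh^{-2})$ either, because
\[
u_kM(\xi,\eta,0)u_l=(1+k\xi)(1+l\eta)\,M\Big(\frac\xi{1+k\xi},\frac\eta{1+l\eta},0\Big)
\]
and this change of variables has Jacobian $|1+k\xi|^{-2}|1+l\eta|^{-2}$. We are
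then in the situation of Step 2.
\end{proof}

\section{Counting in height balls}
\label{sec:balls}

From now on we take
\[
h(g)=\|f\circ g\|^{1/n},\qquad \rho(g)=h(g)/\|g\|.
\]
These are continuous functions on $\mathcal M$ of degrees $1$ and $0$. We would
like to put $w=1$ in Theorem~\ref{theo:weighted}. But by \eqref{eq:rankone}, $h$
has zeros when $f$ has a root in one of the $\bQ_v$. So we must show that few
matrices have $\rho$ small.

\subsection{An upper bound}
The idea is that a count of the right order of magnitude survives when $h$ is
multiplied by a small power of $\rho$. Put
\[
h^*=h\rho^{1/4}=\prod_{v\in S}h_v^*,\qquad
h_v^*(g)=\|f\circ g\|_v^{\frac5{4n}}\,\|g\|_v^{-\frac14}.
\]
Implied constants below depend only on $f$ and $S$.

\begin{lemm}
\label{lemm:upper}
For $B\geq2$ we have $\#\{\gamma\in\Gamma\mid h^*(\gamma)\leq B\}\ll B^2(\log B)^r$.
\end{lemm}

\begin{proof}
We first show that, for Haar measure on $\SL_2(\bQ_v)$,
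\begin{equation}
\label{eq:local}
\mathrm{vol}\{h_v^*\leq Y\}\ll Y^2\qquad\text{for all }Y>0.
\end{equation}
Divide the group into four regions according to which entry is largest.
Multiplication by $\smat0{-1}10$ on either side preserves the measure and
$\|g\|_v$, and its only effect on $h_v^*$ is possibly to replace $f$ by
$f(-y,x)$. So it is enough to treat the region $|c|_v=\|g\|_v$. There $\xi=a/c$
and $\eta=d/c$ satisfy $|\xi|_v,|\eta|_v\leq1$, and the Haar measure is
$|c|_v^{-1}\dd a\dd c\dd d=|c|_v\dd c\dd\xi\dd\eta$. The coefficient of $x^n$ in
$f\circ g$ is $c^nf(\xi,1)$, so that
\[
h_v^*(g)\geq|c|_v\,|f(\xi,1)|_v^{\frac5{4n}}.
\]
Integrating over $c$ and $\eta$ bounds the volume by a constant times
$Y^2\int_{|\xi|_v\leq1}|f(\xi,1)|_v^{-5/(2n)}\dd\xi$. The integral is finite
because the roots are simple and $5/(2n)<1$. This proves \eqref{eq:local}.

Since $\Gamma$ is discrete, there is a compact neighborhood
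$\Omega=\prod_v\Omega_v$ of the identity in $\SL_2(\bA_S)$ whose translates
$\gamma\Omega$, $\gamma\in\Gamma$, are disjoint. For $u\in\Omega_v$, compactness
gives $\|F\circ u\|_v\ll\|F\|_v$ and $\|gu\|_v\gg\|g\|_v$ for all $F$ and $g$.
Hence $h_v^*(gu)\ll h_v^*(g)$. This has two consequences. First,
\eqref{eq:local} gives $\mathrm{vol}(g\Omega_v)\ll h_v^*(g)^2$, so that
$h_v^*\gg1$ on $\SL_2(\bQ_v)$. Second, the sets $\gamma\Omega$ with
$h^*(\gamma)\leq B$ lie in $\{h^*\leq CB\}$ for a constant $C$. It remains to
bound the volume of this last set.

On it we have $1\ll h_p^*\ll B$ for each $p$. So it is covered by
$O((\log B)^r)$ sets of the form
\[
\Big\{h_p^*\leq2^{j_p+1}\text{ for all }p,\quad
h_\infty^*\leq CB\prod_p2^{-j_p}\Big\},
\]
where $j_p$ runs through the possible values of $\lfloor\log_2h_p^*\rfloor$. By
\eqref{eq:local}, each has volume $O(B^2)$.
\end{proof}

\subsection{The asymptotic formula}

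\begin{prop}
\label{prop:orbit}
For every $f\in W_n(\bQ)$ with $n\geq3$ distinct roots,
\[
\#\{\gamma\in\Gamma\mid\sH([f\circ\gamma])\leq T\}
\sim\Theta\prod_{v\in S}\omega_v(f)\cdot T^{2/n}(\log T)^r.
\]
\end{prop}

\begin{proof}
For $0<\epsilon<1/2$, let $w_\epsilon=\min\{1,\max\{0,\rho/\epsilon-1\}\}$. This
continuous function on $\mathcal P$ is supported in $\{\rho\geq\epsilon\}$ and
equals $1$ on $\{\rho\geq2\epsilon\}$. If $h(\gamma)\leq B$ and
$w_\epsilon(\gamma)<1$, then $h^*(\gamma)\leq(2\epsilon)^{1/4}B$.
Theorem~\ref{theo:weighted} and Lemma~\ref{lemm:upper} therefore give
\[
\limsup_{B\to\infty}\left|
\frac{\#\{\gamma\in\Gamma\mid h(\gamma)\leq B\}}{B^2(\log B)^r}
-\kappa I(w_\epsilon h^{-2})\right|\ll\epsilon^{1/2}.
\]
By \eqref{eq:rankone}, $h(M(\xi,\eta,0))>0$ almost everywhere. So as
$\epsilon\to0$, monotone convergence shows that $I(w_\epsilon h^{-2})$ tends to
\[
I(h^{-2})=\prod_{v\in S}\int_{\bQ_v}|f(\xi,1)|_v^{-2/n}\dd\xi
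\int_{\bQ_v}\|(x+\eta y)^n\|_v^{-2/n}\dd\eta.
\]
The integrals in $\eta$ are
\[
\int_\bR\frac{\mathrm d\eta}{1+\eta^2}=\pi,\qquad
\int_{\bQ_p}\frac{\mathrm d\eta}{\max\{1,|\eta|_p\}^2}=\frac{p+1}p.
\]
Inserting the value of $\kappa$, we obtain
\[
\#\{\gamma\in\Gamma\mid h(\gamma)\leq B\}\sim
n^r\Theta\prod_{v\in S}\int_{\bQ_v}|f(\xi,1)|_v^{-2/n}\dd\xi\cdot B^2(\log B)^r.
\]
Since $\Delta(f\circ\gamma)=\Delta(f)$, formula \eqref{eq:height} shows that
$\sH([f\circ\gamma])\leq T$ means $h(\gamma)\leq B$ with
$B^2=|\Delta(f)|^{\frac1{n(n-1)}}T^{2/n}$. As $\log B\sim\frac1n\log T$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:TT}]
A point of $U_f(\bQ)$ is $[f\circ g]$ for a unique $g\in\PGL_2(\overline\bQ)$. By
uniqueness $g$ is Galois invariant, so it is a rational point of $\bP^3$. Thus
$U_f(\bQ)$ is a single $\GL_2(\bQ)$-orbit, and $k_f$ is finite by
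Lemma~\ref{lemm:orbits}. Apply Proposition~\ref{prop:orbit} to a representative
$F$ of each of the $k_f$ orbits. The map $\gamma\mapsto[F\circ\gamma]$ is two to
one, and $\omega_v(F)=\omega_v(f)>0$ by \eqref{eq:invariance}. Adding the
contributions gives Theorem~\ref{theo:main}, which contains Theorem~\ref{theo:TT}.
\end{proof}

\section{Generalizations}
\label{sec:general}

The hypothesis on the stabilizer entered only in the last proof. It can be
dropped with one more classical fact, Hermite's theorem: only finitely many
number fields of bounded degree are unramified outside a given finite set of
primes. Note that the stabilizer of $[f]$ in $\PGL_2(\overline\bQ)$ is always
finite, since it permutes the $n\geq3$ roots faithfully.

\begin{theo}
\label{theo:general}
Let $f\in W_n(\bQ)$ have $n\geq3$ distinct roots. Then $\cU_f(\bZ_S)$ is a finite
union of $\Gamma$-orbits, and
\[
\lim_{T\to\infty}\frac{N(\cU_f,T)}{T^{2/n}(\log T)^{\#S-1}}
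=\Theta\sum_{[F]\in\cU_f(\bZ_S)/\Gamma}\frac1{\#\Gamma_{[F]}}\prod_{v\in S}\omega_v(F),
\]
where $\Gamma_{[F]}$ is the stabilizer of $[F]$ in $\Gamma$.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm:orbits} and Proposition~\ref{prop:orbit}, it suffices to show
that $\cU_f(\bZ_S)$ meets only finitely many $\GL_2(\bQ)$-orbits.

Since $\Delta$ does not vanish on $U_f$, each irreducible component of
$\mathcal X_f\cap\{\Delta=0\}$ either lies in $\mathcal D_f$ or lies over a single
prime. Represent the points of $\cU_f(\bZ_S)$ by primitive integral forms $F$.
Then the prime factors of all the $\Delta(F)$ lie in one finite set. The
splitting field of $F$ is unramified outside this set and has degree at most
$n!$. By Hermite's theorem, one finite Galois extension $E/\bQ$ splits $f$ and
all these forms.

For each $F$ choose $g\in\PGL_2(\overline\bQ)$ with $[F]=[f\circ g]$. It sends the
roots of $F$ to those of $f$, so it is defined over $E$. The function
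$\sigma\mapsto\sigma(g)g^{-1}$ maps $\mathrm{Gal}(E/\bQ)$ to the stabilizer of
$[f]$, and there are only finitely many such functions. If $g$ and $g'$ give the
same function, then $g^{-1}g'$ is Galois invariant. In that case $[f\circ g]$ and
$[f\circ g']$ lie in the same $\GL_2(\bQ)$-orbit.
\end{proof}

\end{document}
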